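# Closing the half-order gap in finite element methods for convection–diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For convection-dominated problems on general meshes, the best known $L^2$ error bound for elements of degree $k$ is $Ch^{k+1/2}\|u\|_{H^{k+1}}$. Whether some method attains the optimal order $k+1$, uniformly in the diffusion, is a long-standing question. We construct a sparse method that does. It yields a quasi-best $L^2$ approximation of every solution, with or without layers, from the standard finite element spaces on arbitrary quasi-uniform meshes. The result holds on simple convex polytopes in any dimension, for variable velocities for which each facet is inflow, outflow or characteristic. We also prove that the half order is necessarily lost by every algorithm, linear or nonlinear, that tests the data only against piecewise polynomials. Both results have consequences for $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems.

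## 1. The problem and previous results

Consider
$$
Lu:=-\varepsilon\Delta u+\beta\cdot\nabla u+cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad 0<\varepsilon\le1. \tag{1.1}
$$
Exponential fitting and upwind stabilization both aim at optimal accuracy on unstructured meshes, with constants independent of $\varepsilon$. For the fitted schemes of Xu–Zikatanov [25], Wu–Xu [24] and Wang–Wu [23], first-order estimates are known, but their constants depend on $\varepsilon$.

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. The best uniform estimate on general meshes is
$$
\|u-u_h\|\le Ch^{k+1/2}\|u\|_{H^{k+1}}\qquad(\varepsilon\le h). \tag{1.2}
$$
It goes back to Johnson, Nävert and Pitkäranta [17] for streamline diffusion, and to Johnson and Pitkäranta [18] for the discontinuous Galerkin (DG) method for transport. Peterson [19] and Zhou [26] gave examples showing that these particular methods do lose half an order. The optimal estimate
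$$
\|u-u_h\|\le Ch^{k+1}\|u\|_{H^{k+1}} \tag{1.3}
$$
is known on special meshes adapted to the flow [5, 9]. Order $k+1$ is also known on certain structured meshes under extra regularity [20]. Whether any method achieves the optimal order on general meshes, uniformly in $\varepsilon$, is among the open problems of Roos and Stynes [21]; see also John, Knobloch and Novo [16].

Optimal test functions [2, 8] give robust methods in principle, but they are exact solutions of auxiliary singularly perturbed problems. Cohen, Dahmen and Welper [6] replace them by a finite-dimensional test space that is enlarged adaptively. Uniformly stable test spaces of controlled dimension are known in three related settings:

- pure transport, in norms that involve additional trace unknowns [3, 7];
- reaction–diffusion [10];
- convection–diffusion on flow-aligned tensor grids, up to a logarithm [4].

None of these gives (1.3) on general meshes.

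## 2. Results

### 2.1 An optimal method

Let $\Omega\subset\mathbb R^d$ be a bounded convex polytope that is *simple*, meaning that each vertex lies on exactly $d$ facets. All convex polygons, boxes and simplices are simple. We also allow the flat torus, which has no facets.

For a facet $F$, let $\rho_F$ be the signed distance to its hyperplane, positive in $\Omega$. Put $b_F=\beta\cdot\nabla\rho_F$. We assume:

- **(H1)** $\beta\in C^3(\overline\Omega)$, $c\in W^{1,\infty}(\Omega)$, and $c-\frac12\operatorname{div}\beta\ge\mu>0$.
- **(H2)** On each closed facet $F$, either $b_F>0$ (*inflow*), or $b_F<0$ (*outflow*), or $b_F\equiv0$ (*characteristic*).

These assumptions cover the standard models with exponential and parabolic layers. Stagnation points and closed streamlines are allowed. The unknown may be vector-valued, with $c$ a matrix and (H1) read as an inequality of quadratic forms. The proofs are the same, and we use scalar notation.

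Let $L^*w=-\varepsilon\Delta w-\operatorname{div}(\beta w)+c^Tw$ and $\mathcal D=H^2(\Omega)\cap H_0^1(\Omega)$. Let $\mathcal P_k(\mathcal T_h)$ denote the possibly discontinuous piecewise polynomials of degree at most $k$ on a simplicial mesh $\mathcal T_h$.

Given spaces $V_h\subset\mathcal P_k(\mathcal T_h)$ and $W\subset\mathcal D$, we use a minimal residual formulation as in [6]. Find $(w_h,u_h)\in W\times V_h$ such that
$$
\begin{aligned}
(L^*w_h,L^*w)+(u_h,L^*w)&=\langle f,w\rangle&&\forall w\in W,\\
(v,L^*w_h)&=0&&\forall v\in V_h.
\end{aligned}\tag{2.1}
$$
The new ingredient is a test space $W_\eta$ of resolution $\eta$, defined in (6.1). It depends only on $\Omega,\beta,\varepsilon$ and $\eta$.

**Theorem 1.** *Assume (H1) and (H2). There is a constant $C_0=C_0(\Omega,\beta,c)$ with the following property. For each degree $k$ and each shape-regularity bound there is $\theta>0$ such that, for every $\varepsilon\in(0,1]$, every mesh obeying that bound, every subspace $V_h\subset\mathcal P_k(\mathcal T_h)$ and every $f\in H^{-1}(\Omega)$, problem (2.1) with $W=W_{\theta h_{\min}}$ has a unique solution, and*
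$$
\|u-u_h\|\le C_0\inf_{v\in V_h}\|u-v\|. \tag{2.2}
$$
*Here $h_{\min}$ is the smallest element diameter. On quasi-uniform meshes, with a local basis of $V_h$, the system has $O(\#\mathcal T_h)$ unknowns and $O(1)$ nonzero entries per row, uniformly in $\varepsilon$.*

In particular, (1.3) holds for continuous and discontinuous elements of degree $k$, with no relation between $h$ and $\varepsilon$.

Estimate (2.2) also applies to unresolved layers. For example, suppose $u$ is bounded in $L^\infty\cap W^{1,1}$ uniformly in $\varepsilon$, and $V_h$ contains the piecewise constants. Then the error is $O(h^{1/2})$ uniformly in $\varepsilon$.

On a strongly graded mesh, $W_{\theta h_{\min}}$ is large. There one still obtains (1.3) with $O(\#\mathcal T_h)$ unknowns by solving on a quasi-uniform mesh of width $h$ and taking the $L^2$ projection onto $V_h$.

### 2.2 Standard test functions cannot be optimal

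Suppose an algorithm sees $f$ only through certain linear functionals, all of which vanish on $Lu$. It then returns the same output for the solutions $u$ and $-u$, so its error is at least $\|u\|$ for one of them. This is the usual adversary argument of information-based complexity [22]. The next theorem supplies such functions $u$.

**Theorem 2.** *Let $\beta\ne0$ and $c>0$ be constant, and let $s\ge1$ and $p\ge0$ be integers. In (a) and (b), let $\mathcal T_h$ be a conforming, shape-regular, quasi-uniform family of meshes of a convex polytope. There is $c_0>0$ such that the following hold for all small $h$.*

*(a) Suppose $\beta$ is tangent to no facet of $\Omega$, and $\varepsilon=h$. There is a nonzero $u\in C^\infty(\overline\Omega)\cap H^1_0(\Omega)$ with*
$$
Lu\perp\mathcal P_p(\mathcal T_h),\qquad \|u\|\ge c_0h^{s-1/2}\|u\|_{H^s}.
$$

*(b) Suppose $d\ge2$ and $\varepsilon\le h^2$. Suppose that all mesh faces meeting some fixed ball in $\Omega$ have unit normals with $|\beta\cdot n|\ge\alpha>0$. There is a nonzero $u\in C_c^\infty(\Omega)$ with*
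$$
Lu\perp\mathcal P_p(\mathcal T_h),\qquad \|u\|\ge c_0h^{s-\frac{s}{s+p+1}}\|u\|_{W^{s,\infty}}.
$$

*(c) Let $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and let $1/h\in\mathbb N$ and $\varepsilon\le h^2$. Suppose there are $\alpha,A>0$ with $|\beta\cdot l|\ge\alpha|l|^{-A}$ for all $l\in\mathbb Z^d\setminus\{0\}$, as holds for almost every $\beta$. Fix $m$. For any linear functionals $\ell_1,\dots,\ell_m$ on $C^\infty([0,1]^d)$, possibly depending on $h$ and $\varepsilon$, there is a smooth $u\neq0$ with*
$$
\ell_i\big((Lu)(h(j+\cdot))\big)=0\quad(i\le m,\ j\in\mathbb Z^d),\qquad
\|u\|\ge c_0h^{s-\frac s{s+m}}\|u\|_{W^{s,\infty}}.
$$

Take $s=k+1$. By (a), the exponent in (1.2) is optimal, on every such mesh, among all algorithms that use polynomial moments of $f$ of any fixed degree. This class includes streamline diffusion, DG, interior penalty and local projection methods, algebraic flux correction, and fitted schemes with polynomial test functions.

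By (b) with $p=k$, the same loss occurs away from the boundary, even on uniform meshes. By (c), no other choice of test functions restores (1.3) if boundedly many shapes are repeated from cell to cell. This last statement is analogous to the unavoidable pollution effect for the Helmholtz equation [1].

The space $W_\eta$ avoids (a) through a boundary-layer weight. It avoids (b) and (c) by following the streamlines. Exponential test functions go back to Hemker [13], and weighted splines are used in [14]. What is new is the construction below and its uniform stability.

### 2.3 The $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems

For $d=3$ and constant $\gamma>0$, consider the equations of [23]:
$$
\operatorname{curl}(\varepsilon\operatorname{curl}u+\beta\times u)+\gamma u=f,\qquad
-\nabla(\varepsilon\operatorname{div}u+\beta\cdot u)+\gamma u=f. \tag{2.3}
$$
In either case, let $\mathcal Ju$ denote the flux in parentheses.

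**Corollary 3.** *(a) On the torus, let $\beta\in C^3$ and let $\gamma$ exceed a sufficiently large fixed multiple of $\|D\beta\|_{L^\infty}$. For either equation, with $f\in L^2$, there is a method with the properties stated in Theorem 1. In particular, Nédélec and Raviart–Thomas trial spaces are allowed.*

*(b) Under the hypotheses of Theorem 2(b), either equation has a nonzero solution $u\in C_c^\infty(\Omega)^3$ whose right-hand side is orthogonal to the lowest-order Nédélec or Raviart–Thomas space, respectively, and*
$$
\|u\|\ge c_0h^{2/3}\big(\|u\|_{W^{1,\infty}}+\|\mathcal Ju\|_{W^{1,\infty}}\big).
$$
*Hence the first-order estimate of [23, Theorem 6.3] has no version that is uniform in $\varepsilon$ and $h$.*

## 3. Reduction of Theorem 1

In Sections 3–6, the constants in $\lesssim$ depend only on $\Omega,\beta,c$. We write $\|\cdot\|_{-1}$ for the norm dual to the $H^1$ norm on $H_0^1(\Omega)$. On the torus, $H_0^1=H^1$.

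**Proposition 4.** *There are $\eta_0,C_1>0$ such that the following hold for $0<\varepsilon\le1$ and $0<\eta\le\eta_0$.*

1. *The space $W_\eta\subset\mathcal D$ is spanned by at most $C_1\eta^{-d}$ functions whose supports have diameter at most $C_1\eta$. Each ball of radius $\eta$ meets at most $C_1$ of these supports.*
2. *For every $\varphi\in L^2(\Omega)$ there is $w\in W_\eta$ with*
$$
\|L^*w\|\le C_1\|\varphi\|,\qquad\|L^*w-\varphi\|_{-1}\le C_1\eta\|\varphi\|. \tag{3.1}
$$

*Proof of Theorem 1.* Sparsity follows from part 1, after a basis is selected from the spanning set.

Let $P$ be the $L^2$ projection onto $L^*W$. Since $\langle f,w\rangle=(u,L^*w)$, system (2.1) says that $L^*w_h=P(u-u_h)$ and that $u_h$ minimizes $\|P(u-v)\|$ over $V_h$.

Given $v\in V_h$, take $w$ from (3.1) with $\varphi=v$. For $0<\tau\le1$, define on each element $T$
$$
\tilde v=v\min\{1,\operatorname{dist}(\cdot,\partial T)/(\tau h_T)\}.
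$$
Then $\tilde v\in H_0^1(\Omega)$. Inverse inequalities give
$$
\|v-\tilde v\|\le C\tau^{1/2}\|v\|,\qquad\|\tilde v\|_{H^1}\le C(\tau h_{\min})^{-1}\|v\|,
$$
where $C$ also depends on $k$ and the shape regularity. Therefore
$$
|(v,L^*w-v)|\le C(\tau^{1/2}+\theta/\tau)\|v\|^2.
$$
With $\tau=\theta^{2/3}$ and $\theta$ small, we obtain $(v,L^*w)\ge\frac12\|v\|^2$. Hence $\|v\|\le2C_1\|Pv\|$ on $V_h$.

This inequality and the injectivity of $L^*$ give unique solvability. Moreover, $Pu_h$ is the orthogonal projection of $Pu$ onto $PV_h$. Thus, for every $v\in V_h$,
$$
\|u_h-v\|\le2C_1\|P(u_h-v)\|\le2C_1\|u-v\|.
$$
This proves (2.2) with $C_0=1+2C_1$. ∎

To prove Proposition 4, we factor the inflow layer out of the adjoint solution. The remaining factor has no uniform crosswind regularity. We therefore approximate it by an operator that commutes with differentiation along the flow.

## 4. The adjoint problem

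We use two standard facts [12]. On a bounded convex domain, if $z\in H_0^1$ and $\Delta z\in L^2$, then $z\in H^2$ and $\|D^2z\|\lesssim\|\Delta z\|$. Also, Hardy's inequality gives
$$
\|g\|_{-1}\lesssim\|\rho g\|,\qquad\rho=\min_F\rho_F. \tag{4.1}
$$

Extend $\beta$ to a compactly supported $C^3$ field. We do this by higher-order reflection in affine charts in which $\Omega$ is an orthant, followed by a partition of unity. For characteristic $F$, this preserves $b_F=0$ on the hyperplane of $F$ near $F$.

Let $U_0$ and $U$ be the $\delta$- and $3\delta$-neighbourhoods of $\Omega$. By compactness and simplicity, we can fix $\delta>0$ so that:

- **(E1)** On $\overline U\cap\{\rho_F=0\}$, the function $b_F$ is positive, negative or zero according to the type of $F$.
- **(E2)** Facet hyperplanes that meet a common ball of radius $\delta$ centred in $\overline U_0$ have linearly independent normals.

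By (E1), there are $b_0,A_0>0$ such that
$$
\pm b_F\ge b_0-A_0\rho_F\quad\text{on }\overline U\cap\{\rho_F\ge0\}, \tag{4.2}
$$
with $+$ for inflow facets and $-$ for outflow facets.

Removing the inflow facets gives the larger domain
$$
O=\bigcap_{F\text{ not inflow}}\{\rho_F>0\}.
$$
On the torus, set $O=U=U_0=\Omega$. For $D\in\{O,\Omega\}$, let $X(D)$ consist of the functions in $H^2(D)\cap H^1_0(D)$ that vanish outside a compact subset of $U$. Define
$$
|||\zeta|||_D=\varepsilon\|D^2\zeta\|_D+\|\beta\cdot\nabla\zeta\|_D+\varepsilon^{1/2}\|\nabla\zeta\|_D+\|\zeta\|_D.
$$

**Lemma 5.** *(a) For each $\varphi\in L^2(\Omega)$ there is $\zeta\in X(O)$, vanishing outside $U_0$, with $L^*\zeta=\varphi$ in $\Omega$ and $|||\zeta|||_O\lesssim\|\varphi\|$.*

*(b) If $F$ is inflow, $\kappa>0$ and $\zeta\in X(O)$, then $\|e^{-\kappa\rho_F/\varepsilon}\nabla\zeta\|\le C_\kappa|||\zeta|||_O$.*

*(c) If $F$ is outflow, $\varepsilon\le\eta\le1$, $\omega=e^{-\rho_F/\eta}$ and $\zeta\in X(O)$, then*
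$$
\|\omega^{1/2}\zeta\|_O+\varepsilon\|\omega^{1/2}\nabla\zeta\|_O\lesssim\eta|||\zeta|||_O.
$$

*Proof.* Let $z\in H^2\cap H^1_0$ have bounded support in a polyhedron. Let $Y$ be a Lipschitz field with $Y\cdot n\ge0$ where the boundary meets $\operatorname{supp}z$. The field $2(Y\cdot\nabla z)\nabla z-Y|\nabla z|^2$ has outward flux $(Y\cdot n)|\partial_nz|^2\ge0$. The divergence theorem gives the Rellich inequality
$$
\int(\operatorname{div}Y)|\nabla z|^2\le2\int\Delta z\,(Y\cdot\nabla z)+2\int(DY\nabla z)\cdot\nabla z. \tag{4.3}
$$

(a) Let $\Omega'$ be the intersection of $O$ with a cube containing $\overline U$. On the torus, take $\Omega'=\Omega$. Let $\tilde\beta$ be $\beta$ times a nonnegative cutoff that is supported in $U$ and equals $1$ on $U_0$. Then $\tilde\beta\cdot n\ge0$ on $\partial\Omega'$.

Extend $\varphi$ by zero and $c$ by $\mu+\frac12\operatorname{div}\tilde\beta$. Solve the adjoint Dirichlet problem on $\Omega'$ with these data. Its solution $z$ satisfies $\varepsilon^{1/2}\|\nabla z\|_{\Omega'}+\|z\|_{\Omega'}\lesssim\|\varphi\|$. The equation then gives
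$$
\|\varepsilon\Delta z+\tilde\beta\cdot\nabla z\|_{\Omega'}^2\lesssim\|\varphi\|^2.
$$
By (4.3) with $Y=\tilde\beta$, the cross term on the left is at least $-C\varepsilon\|\nabla z\|_{\Omega'}^2$. So $\varepsilon\Delta z$ and $\tilde\beta\cdot\nabla z$ are separately bounded by $C\|\varphi\|$. Let $\zeta$ be $z$ times a fixed cutoff that is supported in $U_0$ and equals $1$ on $\overline\Omega$.

(b) Put $\omega=\exp(-2\kappa\max(\rho_F,0)/\varepsilon)$ and $Y=(1-\omega)\beta$. The field $Y$ vanishes for $\rho_F\le0$. For $\rho_F>0$,
$$
\varepsilon\operatorname{div}Y=2\kappa\omega b_F+O(\varepsilon),
$$
$$
\varepsilon(DY\nabla\zeta)\cdot\nabla\zeta=2\kappa\omega(\nabla\rho_F\cdot\nabla\zeta)(\beta\cdot\nabla\zeta)+O(\varepsilon)|\nabla\zeta|^2.
$$
Let $I^2=\int_{O\cap\{\rho_F>0\}}\omega|\nabla\zeta|^2$. Multiply (4.3) by $\varepsilon$, and use (4.2) and $\rho_F\omega\le C_\kappa\varepsilon$. This gives $I^2\le C_\kappa(|||\zeta|||_O^2+I\,|||\zeta|||_O)$, which proves (b).

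(c) The identity $\int_O\operatorname{div}(\omega\beta\zeta^2)=0$ and (4.2) give
$$
b_0\int_O\omega\zeta^2\lesssim\int_O(\rho_F+\eta)\omega\zeta^2+\eta\int_O\omega|\zeta||\beta\cdot\nabla\zeta|
\lesssim\eta\|\omega^{1/2}\zeta\|_O\,|||\zeta|||_O,
$$
because $\rho_F\omega^{1/2}\lesssim\eta$. This proves the first bound. Next,
$$
\int_O\omega|\nabla\zeta|^2=-\int_O\omega\zeta\Delta\zeta+\eta^{-1}\int_O\omega\zeta\,\nabla\rho_F\cdot\nabla\zeta.
$$
Hence $\|\omega^{1/2}\nabla\zeta\|_O^2\lesssim(\eta/\varepsilon+1)|||\zeta|||_O^2$. Since $\varepsilon\le\eta$, the second bound follows. ∎

### The layer weight

Define
$$
G_0=\prod_{F\text{ inflow}}\big(1-e^{-\psi_F/\varepsilon}\big),\qquad\psi_F=\rho_F(b_F+A_0\rho_F)\ge b_0\rho_F.
$$
If any two inflow facets are either disjoint or orthogonal, as on a box, put $G=G_0$. Otherwise let $G$ solve
$$
-\varepsilon\Delta G-\beta\cdot\nabla G+G=1\ \text{ in }\Omega,\qquad G=G_0\ \text{ on }\partial\Omega. \tag{4.4}
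$$
In both cases $G$ vanishes on the inflow facets and is independent of $f$ and of the mesh.

**Lemma 6.** *There is $\kappa>0$, independent of $\varepsilon$, such that*
$$
|1-G|+\varepsilon|\nabla G|+|\varepsilon\Delta G+\beta\cdot\nabla G|\lesssim m_\varepsilon:=\sum_{F\text{ inflow}}e^{-2\kappa\rho_F/\varepsilon}. \tag{4.5}
$$
*For $\zeta\in X(O)$ we have $G\zeta\in\mathcal D$, and the remainder $R\zeta:=L^*(G\zeta)-L^*\zeta$ satisfies*
$$
\|R\zeta\|+\varepsilon^{-1}\|R\zeta\|_{-1}\lesssim|||\zeta|||_O. \tag{4.6}
$$

*Proof.* First let $G=G_0$. Since $\nabla\psi_F=b_F\nabla\rho_F+O(\rho_F)$, we have
$$
|\nabla\psi_F|^2-\beta\cdot\nabla\psi_F=O(\rho_F).
$$
For orthogonal or disjoint facets, also $\nabla\psi_F\cdot\nabla\psi_{F'}=O(\rho_F+\rho_{F'})$. So $(\varepsilon\Delta+\beta\cdot\nabla)G_0$ is a sum of terms of the forms
$$
O(1+\rho_F/\varepsilon)\,e^{-\psi_F/\varepsilon}
\quad\text{and}\quad
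O\big((\rho_F+\rho_{F'})/\varepsilon\big)\,e^{-(\psi_F+\psi_{F'})/\varepsilon}.
$$
The other two bounds in (4.5) are immediate.

Now let $G$ solve (4.4). Put $\kappa_1=b_0/2$ and $\delta_1=b_0/(2A_0)$. By (4.2),
$$
(-\varepsilon\Delta-\beta\cdot\nabla+1)e^{-\kappa_1\rho_F/\varepsilon}
=\Big(1+\frac{\kappa_1(b_F-\kappa_1)}\varepsilon\Big)e^{-\kappa_1\rho_F/\varepsilon}
\ge-\frac C\varepsilon e^{-\kappa_1\delta_1/\varepsilon}.
$$
For sufficiently small $\kappa$, the maximum principle gives
$$
0\le1-G\le\sum_{F\text{ inflow}}e^{-\kappa_1\rho_F/\varepsilon}+\frac C\varepsilon e^{-\kappa_1\delta_1/\varepsilon}\lesssim m_\varepsilon.
$$
By (4.4), this also bounds $|\varepsilon\Delta G+\beta\cdot\nabla G|$.

In the variable $x/\varepsilon$, the function $E=G-G_0$ vanishes on the boundary of a convex domain and satisfies $|E|+|\Delta E+\beta\cdot\nabla E|\lesssim m_\varepsilon$. The standard local gradient estimate bounds $|\nabla E|$ on a unit ball by the supremum of $|E|+|\Delta E+\beta\cdot\nabla E|$ on the doubled ball. It follows from barriers at supporting hyperplanes and interior estimates [11, Chapters 3, 9 and 14], and its constant depends only on $d$ and $\|\beta\|_\infty$. Since $m_\varepsilon$ varies by a bounded factor on such balls, (4.5) follows.

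The product $G\zeta$ lies in $H_0^1(\Omega)$ and has Laplacian in $L^2$, so it lies in $\mathcal D$. Finally,
$$
R\zeta=(G-1)L^*\zeta-2\varepsilon\nabla G\cdot\nabla\zeta-(\varepsilon\Delta G+\beta\cdot\nabla G)\zeta.
$$
By (4.5) and Lemma 5(b), $\|(1+\rho/\varepsilon)R\zeta\|\lesssim|||\zeta|||_O$. Now (4.1) gives (4.6). If there are no inflow facets, then $G=1$ and $R=0$. ∎

## 5. Splines that follow the flow

We fix, in this order, a small constant $a$, large constants $K$ and $M$, and $\eta_0=1/K$. They depend only on $\Omega$ and $\beta$.

### Covering

Put
$$
r_0=K(\eta+\varepsilon/\eta),\qquad r(x)=a\min\{1,|\beta(x)|+r_0\}.
$$
The function $r$ has Lipschitz constant $O(a)$. The covering lemma for slowly varying metrics [15, §1.4] gives balls $B_\nu=B(x_\nu,r_\nu)$, with $x_\nu\in\overline U_0$ and $r_\nu=r(x_\nu)$, such that the balls $3B_\nu\subset U$ have bounded overlap. It also gives $\chi_\nu\in C_c^\infty(B_\nu)$ with $\sum\chi_\nu=1$ on $\overline U_0$ and $|D^j\chi_\nu|\lesssim r_\nu^{-j}$.

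By construction,
$$
r_\nu\ge aK\eta,\qquad r_\nu\gtrsim\varepsilon^{1/2},\qquad|\beta|\lesssim r_\nu\ \text{ on }3B_\nu. \tag{5.1}
$$
Call $B_\nu$ *fast* if $\varepsilon\le\eta$ and $\lambda_\nu:=|\beta(x_\nu)|>r_0$. Call it *slow* otherwise. If $B_\nu$ is slow, then
$$
|\beta|\lesssim\eta+\varepsilon/\eta\quad\text{on }3B_\nu. \tag{5.2}
$$

### Charts

We define coordinates $y=\Phi_\nu(x)$ on $3B_\nu$.

If $B_\nu$ is slow, take affine coordinates that include every $\rho_F$ whose zero set meets $3B_\nu$. By (E2), they can be chosen uniformly well conditioned.

If $B_\nu$ is fast, then $r_\nu\le2a\lambda_\nu$. Consider the characteristic hyperplanes that meet $3B_\nu$. By (E1) and (E2), there is a unit vector $e$, tangent to all of them, with $\beta(x_\nu)/\lambda_\nu=e+O(a)$. Choose well-conditioned affine coordinates whose first member is $e\cdot(x-x_\nu)$. Choose the others to be constant along $e$ and to include the corresponding functions $\rho_F$. Define $\Phi_\nu^{-1}(y)$ as the point reached at time $y_1$ by the flow of $\beta/\lambda_\nu$, starting from the point with affine coordinates $(0,y_2,\dots,y_d)$.

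After dilation by $1/r_\nu$, the field $\beta/\lambda_\nu$ is $O(a)$-close to $e$ in $C^3$ on any fixed ball. For small $a$, therefore, $\Phi_\nu$ is a $C^3$ chart on $3B_\nu$. The characteristic hyperplanes are invariant under the flow, so they remain coordinate hyperplanes.

Let $J_\nu=|\det D\Phi_\nu^{-1}|$. For both kinds of ball,
$$
|D^j\Phi_\nu^{\pm1}|\lesssim r_\nu^{1-j}\quad(1\le j\le3),\qquad
|D^j(J_\nu^{\pm1})|\lesssim r_\nu^{-j}\quad(0\le j\le2), \tag{5.3}
$$
with constants independent of $K$. In a fast chart,
$$
J_\nu\operatorname{div}(\beta\zeta)=\lambda_\nu\,\partial_{y_1}(J_\nu\zeta). \tag{5.4}
$$

Let $D\in\{O,\Omega\}$, with $D=O$ if $\varepsilon\le\eta$. A *wall* of chart $\nu$ is a facet hyperplane of $D$ that meets $3B_\nu$ and, if $B_\nu$ is fast, is characteristic. Each wall has the form $\{y_i=0\}$, with $D$ on the side $y_i>0$.

### The spline space

For $j\in\mathbb Z^d$, let $N_j$ be the $C^1$ tensor-product quadratic B-spline of mesh width $\eta$ centred at $\eta j$. Let $N_j^{\rm odd}$ be its antisymmetrization in the wall variables.

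Define $S(D)\subset X(D)$ as the span of the functions
$$
(J_\nu^{-1}N_j^{\rm odd})\circ\Phi_\nu\quad\text{on }D\cap3B_\nu,\ \text{extended by zero}.
$$
Here $(\nu,j)$ ranges over the pairs such that:

- $j_i\ge1$ in each wall variable;
- $\operatorname{supp}N_j\subset\Phi_\nu(2B_\nu)$;
- if $B_\nu$ is fast, $\Phi_\nu^{-1}(\operatorname{supp}N_j)$ meets no outflow hyperplane.

Each chart contributes $O((r_\nu/\eta)^d)$ functions, and $\sum r_\nu^d\lesssim1$. With bounded overlap and (5.3), this shows that the spanning set has the properties in Proposition 4(1).

### A commuting quasi-interpolant

Put $Qg=\sum_j\bar g_jN_j$, where $\bar g_j$ is the mean of $g$ on the cube of side $\eta$ centred at $\eta j$. The operator $Q$ preserves oddness in each variable.

In one dimension with $\eta=1$, let $M_n$ be the centred B-spline of degree $n-1$. The identity $M_n'=M_{n-1}(\cdot+\frac12)-M_{n-1}(\cdot-\frac12)$ gives
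$$
(Qg)'=\sum_j\big(g',M_2(\cdot-j-\tfrac12)\big)M_2(\cdot-j-\tfrac12),
$$
$$
(Qg)''=\sum_j\big(g'',M_3(\cdot-j)\big)M_1(\cdot-j).
$$
Taking tensor products and scaling, we obtain $\partial^\alpha Q=Q_\alpha\partial^\alpha$ for $|\alpha|\le2$, with $Q_0=Q$.

Each $Q_\alpha$ has a nonnegative kernel of size $O(\eta^{-d})$. The kernel is supported within $O(\eta)$ of the diagonal and has integral $1$ in each variable. Schur's test and Poincaré's inequality give, in $L^2(\mathbb R^d)$,
$$
\|Q_\alpha g\|\le\|g\|,\qquad\|(Q_\alpha-I)g\|+\|(Q_\alpha^*-I)g\|\lesssim\eta\|\nabla g\|. \tag{5.5}
$$
These bounds are local: the left side on a set is controlled by the right side on its $C\eta$-neighbourhood. Since $Q$ reproduces affine functions, also
$$
\|(Q-I)g\|\lesssim\eta^2\|D^2g\|. \tag{5.6}
$$

**Lemma 7.** *Let $\zeta\in X(D)$ vanish outside $U_0$. If $\varepsilon\le\eta$, assume that $D=O$ and that $\zeta=0$ wherever $\rho_F<M\eta$ for some outflow facet $F$. Then there is $\tilde\zeta\in S(D)$ with*
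$$
|||\tilde\zeta|||_D\lesssim|||\zeta|||_D,\qquad\|L^*(\tilde\zeta-\zeta)\|_{-1}\lesssim\eta|||\zeta|||_D. \tag{5.7}
$$
*If $\varepsilon>\eta$, then also*
$$
\|\tilde\zeta-\zeta\|+\varepsilon\|\nabla(\tilde\zeta-\zeta)\|\lesssim\eta|||\zeta|||_D. \tag{5.8}
$$

*Proof.* Put $\zeta_\nu=\chi_\nu\zeta$ and $Z_\nu=|||\zeta_\nu|||_D$. By (5.1), $\sum Z_\nu^2\lesssim|||\zeta|||_D^2$.

Fix $\nu$. Let $g=J_\nu\,\zeta_\nu\circ\Phi_\nu^{-1}$, extended by zero to the orthant bounded by the walls, and then oddly across the walls. The function $\zeta$ vanishes on the walls and, in a fast chart, near the outflow hyperplanes. Hence $g\in H^2(\mathbb R^d)$. By (5.1), (5.3) and (5.4),
$$
\varepsilon\|D^2g\|+\varepsilon^{1/2}\|\nabla g\|+\|g\|\lesssim Z_\nu,
\qquad\lambda_\nu\|\partial_1g\|\lesssim Z_\nu\ \text{ if }B_\nu\text{ is fast}. \tag{5.9}
$$
By (5.5), $Qg$ obeys the same bounds.

Set $\tilde\zeta_\nu=(J_\nu^{-1}Qg)\circ\Phi_\nu$. The operator $Q$ enlarges supports by $O(\eta)$. So $\tilde\zeta_\nu\in S(D)$ if $K$ and $M$ are large. Transforming back gives
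$$
\varepsilon\|D^2\tilde\zeta_\nu\|_D+\varepsilon^{1/2}\|\nabla\tilde\zeta_\nu\|_D+\|\tilde\zeta_\nu\|_D\lesssim Z_\nu.
$$

Put $E_\nu=\tilde\zeta_\nu-\zeta_\nu$. We claim that $\|\beta\cdot\nabla\tilde\zeta_\nu\|_D\lesssim Z_\nu$ and that
$$
|(L^*E_\nu,v)|\lesssim\eta Z_\nu\|v\|_{H^1(3B_\nu)} \tag{5.10}
$$
for every $v\in H^1_0(\Omega)$, extended by zero.

Write $\hat v=v\circ\Phi_\nu^{-1}$, extended by zero. It vanishes outside the orthant. Points of the closed orthant within $C\eta$ of $\operatorname{supp}g$ lie in $\Phi_\nu(2B_\nu)$. Hence $\hat v$ is $H^1$ on the $C\eta$-neighbourhood of $\operatorname{supp}g$, and the local form of (5.5) applies to it. The same holds for $\widehat{cv}$. We treat the three terms of $L^*$ in turn.

*Diffusion.* By (5.5), (5.9) and $\varepsilon/r_\nu\lesssim\varepsilon^{1/2}$,
$$
\varepsilon\|\nabla E_\nu\|_D\lesssim\varepsilon\eta\|D^2g\|+\varepsilon r_\nu^{-1}\eta\|\nabla g\|\lesssim\eta Z_\nu. \tag{5.11}
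$$

*Reaction.* We have $(E_\nu,cv)=\int g\,(Q^*-I)\widehat{cv}\,dy$. By (5.5), this is bounded as in (5.10).

*Convection in a fast ball.* By (5.4), $J_\nu\operatorname{div}(\beta\tilde\zeta_\nu)=Q_{e_1}(\lambda_\nu\partial_1g)$. This bounds $\|\beta\cdot\nabla\tilde\zeta_\nu\|_D$. It also gives
$$
(\operatorname{div}(\beta E_\nu),v)=\int\lambda_\nu\partial_1g\,(Q_{e_1}^*-I)\hat v\,dy,
$$
which is bounded as in (5.10).

*Convection in a slow ball.* Here $J_\nu$ is constant. If $\varepsilon\ge\eta^2$, then $|\beta|\lesssim\varepsilon/\eta$ by (5.2), and (5.5) and (5.6) give
$$
\|\beta\cdot\nabla E_\nu\|_D+\eta^{-1}\|\beta E_\nu\|_D\lesssim\varepsilon\|D^2g\|.
$$
If $\varepsilon<\eta^2$, then $|\beta|\lesssim\eta$, and the inverse inequality for splines gives
$$
\|\beta\cdot\nabla\tilde\zeta_\nu\|_D+\eta^{-1}\|\beta E_\nu\|_D\lesssim\|g\|.
$$
In both cases, use $(\operatorname{div}(\beta E_\nu),v)=-(\beta E_\nu,\nabla v)$. The claim follows.

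Put $\tilde\zeta=\sum\tilde\zeta_\nu$. Bounded overlap and the Cauchy–Schwarz inequality give (5.7). If $\varepsilon>\eta$, then (5.6) yields $\|E_\nu\|_D\lesssim(\eta^2/\varepsilon)Z_\nu\le\eta Z_\nu$. With (5.11), this gives (5.8). ∎

## 6. Proof of Proposition 4

Define
$$
W_\eta=\begin{cases}G\cdot S(O)|_\Omega,&\varepsilon\le\eta,\\[2pt] G\cdot S(O)|_\Omega+S(\Omega),&\varepsilon>\eta.\end{cases} \tag{6.1}
$$
Part 1 follows from Lemma 6 and the construction of $S(D)$. For part 2, normalize $\|\varphi\|=1$ and take $\zeta$ from Lemma 5(a).

**Case $\varepsilon\le\eta$.** Let $\chi_0$ be smooth, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put
$$
\zeta_1=\zeta\prod_{F\text{ outflow}}\chi_0\big(\rho_F/(M\eta)\big).
$$
The product rule and Lemma 5(c) give $|||\zeta_1|||_O\lesssim1$. The function $L^*(\zeta_1-\zeta)$ is bounded in $L^2$ and supported within $2M\eta$ of $\partial\Omega$. By (4.1), its $H^{-1}$ norm is $O(\eta)$.

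Apply Lemma 7 to $\zeta_1$ and set $w=G\tilde\zeta_1$. Then
$$
L^*w-\varphi=R\tilde\zeta_1+L^*(\tilde\zeta_1-\zeta_1)+L^*(\zeta_1-\zeta).
$$
By (4.6), (5.7) and the preceding paragraph, each term is $O(1)$ in $L^2$ and $O(\eta)$ in $H^{-1}$.

**Case $\varepsilon>\eta$.** Let $\zeta_2\in\mathcal D$ solve $L^*\zeta_2=R\zeta$. Coercivity and (4.6) give
$$
\varepsilon\|\zeta_2\|_{H^1}^2\lesssim\|R\zeta\|_{-1}\|\zeta_2\|_{H^1}\lesssim\varepsilon\|\zeta_2\|_{H^1}.
$$
So $\|\zeta_2\|_{H^1}\lesssim1$. The equation then bounds $\varepsilon\|\Delta\zeta_2\|$, and hence $|||\zeta_2|||_\Omega\lesssim1$.

The function $z=G\zeta-\zeta_2$ satisfies $L^*z=\varphi$. Apply Lemma 7 to $\zeta$ on $O$ and to $\zeta_2$ on $\Omega$. Set $w=G\tilde\zeta-\tilde\zeta_2$. By (4.6) and (5.7), $\|L^*w\|\lesssim1$. Since $G$ and $\varepsilon\nabla G$ are bounded, (5.8) gives
$$
\|L^*w-\varphi\|_{-1}\lesssim\varepsilon\|\nabla(w-z)\|+\|w-z\|\lesssim\eta.
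$$
This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Constants may now also depend on the parameters in Theorem 2, on the mesh regularity, and on the order of differentiation. They never depend on $h$, $\varepsilon$ or the functionals $\ell_i$.

### Prescribing moments across a face

Let $\mathbb P_p$ denote the polynomials of degree at most $p$. For a mesh face $\Gamma$, let $B_\Gamma$ be the ball of radius $\sigma h$ about its barycentre. Fix $\sigma$ so small that $B_\Gamma\cap\Omega$ lies in the one or two elements containing $\Gamma$.

**Lemma 8.** *Let $\Gamma$ be a face of an element $T$. Let $\ell$ be a linear functional on $\mathbb P_p$ with*
$$
|\ell(q)|\le Hh^{d-1}\|q\|_{L^\infty(T)}. \tag{7.1}
$$
*For small $h$, there is $r\in C_c^\infty(B_\Gamma)$ with $|D^jr|\lesssim Hh^{-j}$ for $j\le s+2$ and*
$$
\int_T(Lr)\,q=\ell(q)\qquad\forall q\in\mathbb P_p,
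$$
*in each of the following cases.*

1. *$\varepsilon=h$.*
2. *$\varepsilon=h$ and $|\beta\cdot n_\Gamma|\ge\alpha$. Here we can also require $r=0$ on $\Gamma$.*
3. *$\varepsilon\le h^2$ and $|\beta\cdot n_\Gamma|\ge\alpha$. Here we can also require $\int_{B_\Gamma}rq=0$ for all $q\in\mathbb P_p$.*

*Proof.* Rotate and rescale so that $B_\Gamma$ becomes the unit ball $B$ and $T\cap B_\Gamma$ becomes $B_+=B\cap\{x_d>0\}$. The operator $\sigma hL$ becomes
$$
\Lambda=-\hat\varepsilon\Delta+\hat\beta\cdot\nabla+\sigma hc,\qquad\hat\varepsilon=\varepsilon/(\sigma h),
$$
where $\hat\beta$ ranges over a compact set.

It suffices to show that $r\mapsto(q\mapsto\int_{B_+}(\Lambda r)q)$ maps the admissible functions onto $\mathbb P_p^*$ in the limit $h=0$. Indeed, the map is then bijective on some finite-dimensional space of smooth admissible functions. It remains so for nearby coefficients, and compactness gives uniform bounds.

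The limiting operator has no reaction term. It has $\hat\varepsilon=1/\sigma$ in cases 1 and 2, and $\hat\varepsilon=0$ in case 3. Suppose that $q\in\mathbb P_p$ annihilates the range.

In case 1, $\Lambda^*(q1_{B_+})=0$ in $B$. By ellipticity, $q1_{B_+}$ is analytic, so $q=0$.

In case 2, integration by parts gives $\Lambda^*q=0$ and $q=0$ on $\{x_d=0\}$. The top homogeneous part of $q$ is then constant along $\hat\beta$ and vanishes on a transversal hyperplane. It is therefore zero, so $q=0$.

In case 3, the distribution $\hat\beta\cdot\nabla(q1_{B_+})$ equals a polynomial on $B$. It vanishes on the lower half-ball, so it vanishes identically. Following lines in the direction $\hat\beta$ across $\{x_d=0\}$ shows that $q=0$ on an open set. Hence $q=0$. ∎

### Proof of (a)

Let $\lambda\in(0,c/|\beta|]$ solve $\varepsilon\lambda^2+|\beta|\lambda=c$. Then $u_0=\exp(-\lambda\beta\cdot x/|\beta|)$ satisfies $Lu_0=0$.

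Put $u_1=u_0\prod_F\chi_0(\rho_F/h)$, with $\chi_0$ as in Section 6. Then $|Lu_1|\lesssim h^{-1}$, and $Lu_1$ is supported within $2h$ of $\partial\Omega$. For each element $T$ meeting this strip, the functional $q\mapsto\int_T(Lu_1)q$ satisfies (7.1) with $H\lesssim1$.

Join $T$ to $\partial\Omega$ by a generic segment of length $O(h)$. This gives a chain of boundedly many face-adjacent elements, the last of which has a face on $\partial\Omega$.

Use case 1 of Lemma 8 on the first shared face to cancel the functional on $T$. This creates a functional on the next element, again with $H\lesssim1$. Continue along the chain. On the last element, use case 2 on its boundary face.

Let $r$ be the sum of all these corrections over all $T$. Their supports have bounded overlap. So $|D^jr|\lesssim h^{-j}$, the support of $r$ lies within $O(h)$ of $\partial\Omega$, and $r=0$ on $\partial\Omega$. The function $u=u_1+r$ satisfies
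$$
Lu\perp\mathcal P_p(\mathcal T_h),\qquad\|u\|\gtrsim1,\qquad\|u\|_{H^s}\lesssim h^{1/2-s}.\qquad∎
$$

### Proof of (b)

Choose a unit vector $e\perp\beta$ and write $\partial=e\cdot\nabla$. Fix a nonzero smooth function $\chi$ with compact support in the given ball. Put
$$
t=h^{1/(s+p+1)},\qquad\xi=t/h,\qquad u_0=\xi^{-p-1}\partial^{p+1}\big(\chi\cos(\xi e\cdot x)\big).
$$
For small $h$,
$$
\|u_0\|\gtrsim1,\qquad\|\partial u_0\|\gtrsim\xi,\qquad|D^ju_0|\lesssim\xi^j. \tag{7.2}
$$
We have $Lu_0=\partial^{p+1}g$, where $g=\xi^{-p-1}L(\chi\cos(\xi e\cdot x))$. Since $\beta\cdot e=0$ and $\varepsilon\xi^2\le1$, it follows that $|D^jg|\lesssim\xi^{j-p-1}$.

Let $w\in\mathcal P_p(\mathcal T_h)$. For an interior face $\Gamma$ between elements $T_\pm$, let $w_\pm$ be the two polynomials of $w$, and let $n_\Gamma$ point out of $T_+$. Integrating by parts $p+1$ times on each element gives
$$
(Lu_0,w)=\sum_\Gamma\ell_\Gamma(w_+-w_-),\qquad
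\ell_\Gamma(q)=\sum_{j=0}^p(-1)^j\int_\Gamma(e\cdot n_\Gamma)\,\partial^{p-j}g\;\partial^jq.
$$
By inverse inequalities, $\ell_\Gamma$ satisfies (7.1) on $T_+$ with
$$
H\lesssim\sum_{j=0}^p\xi^{-j-1}h^{-j}\lesssim ht^{-p-1}=t^s.
$$

For each face meeting $\operatorname{supp}\chi$, take $r_\Gamma$ from case 3 of Lemma 8. Since $L^*w_-\in\mathbb P_p$,
$$
(Lr_\Gamma,w)=\int_{B_\Gamma}r_\Gamma L^*w_-+\int_{T_+}(Lr_\Gamma)(w_+-w_-)=\ell_\Gamma(w_+-w_-).
$$
Hence $u=u_0-\sum_\Gamma r_\Gamma$ satisfies $Lu\perp\mathcal P_p(\mathcal T_h)$, and
$$
|D^j(u-u_0)|\lesssim t^sh^{-j}\qquad(j\le s+2). \tag{7.3}
$$
Thus $\|u\|\gtrsim1$ and $\|u\|_{W^{s,\infty}}\lesssim\xi^s=h^{-s+s/(s+p+1)}$. ∎

### Proof of (c)

Again take a unit vector $e\perp\beta$. Fix a nonzero $\chi\ge0$ in $C_c^\infty((0,1)^d)$. By counting dimensions, there is a real univariate polynomial $q$ of degree at most $m$, with coefficient vector of length $1$, such that all the $\ell_i$ annihilate
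$$
f_0(x)=\chi(x)\,q(e\cdot x).
$$

The transform $\hat f_0(\omega)=\int f_0e^{-i\omega\cdot x}dx$ is bounded in the Schwartz class, uniformly in $q$. Since $\int f_0\,q(e\cdot x)\,dx\gtrsim1$, one of the moments $\int f_0\,(e\cdot x)^jdx$ with $j\le m$ has modulus $\gtrsim1$.

Put $\tau=h^{1/(s+m)}$. Taylor's theorem and the equivalence of norms on polynomials of degree at most $m$ give a point $t\in[\tau,2\tau]$ with $|\hat f_0(te)|\gtrsim\tau^m$. Choose $\xi\in2\pi\mathbb Z^d$ with $\xi=te/h+O(1)$. Since $h=o(\tau^m)$,
$$
H:=|\hat f_0(h\xi)|\gtrsim\tau^m.
$$

Define a periodic function $f$, and expand it by Poisson summation:
$$
f(x)=\sum_{j\in\mathbb Z^d}e^{ih\xi\cdot j}f_0(x/h-j)=\sum_{l\in\mathbb Z^d}\hat f_0(h\xi+2\pi l)\,e^{i(\xi+2\pi l/h)\cdot x}.
$$
On each cell, the real and imaginary parts of $f$ are multiples of the rescaled $f_0$. So all their data vanish.

Let $\sigma_l$ be the symbol of $L$ at the frequency $\xi+2\pi l/h$. Since $\beta\cdot\xi=O(1)$ and $\varepsilon|\xi|^2\lesssim1$, we have $c\le|\sigma_0|\lesssim1$. For $l\ne0$,
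$$
|\sigma_l|\ge\max\{c,\ 2\pi|\beta\cdot l|/h-C\}\gtrsim h^{-1}|l|^{-A}.
$$
Therefore $u=L^{-1}f$ satisfies $\|u\|\gtrsim H$ and
$$
\|u\|_{W^{s,\infty}}\lesssim H(\tau/h)^s+h^{1-s}\lesssim H(\tau/h)^s.
$$
The real or the imaginary part of $u$ has the required properties. ∎

## 8. Proof of Corollary 3

(a) The first equation in (2.3) implies $\operatorname{div}u=\gamma^{-1}\operatorname{div}f$. The usual vector identities then give
$$
-\varepsilon\Delta u-(\beta\cdot\nabla)u+(D\beta-\operatorname{div}\beta+\gamma)u=f-\gamma^{-1}(\varepsilon\nabla+\beta)\operatorname{div}f.
$$
The second equation implies $\operatorname{curl}u=\gamma^{-1}\operatorname{curl}f$, and hence
$$
-\varepsilon\Delta u-(\beta\cdot\nabla)u+(\gamma-(D\beta)^T)u=f+\gamma^{-1}(\varepsilon\operatorname{curl}+\beta\times)\operatorname{curl}f.
$$
Both are systems of the form (1.1), and both satisfy (H1) for large $\gamma$. In each case the right-hand side $\tilde f$ is a known element of $H^{-2}$. The proof of Theorem 1 uses only that $u\in L^2$ and that $(u,L^*w)=\langle\tilde f,w\rangle$ for $w\in H^2$. It therefore applies.

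(b) Let $v$ be the function constructed in the proof of Theorem 2(b) for
$$
L=-\varepsilon\Delta-\beta\cdot\nabla+\gamma,\qquad p=0,\qquad s=2.
$$
Then $\xi=h^{-2/3}$. By (7.2) and (7.3),
$$
\|e\cdot\nabla v\|\gtrsim\xi,\qquad\|v\|_{W^{2,\infty}}+\varepsilon\|v\|_{W^{3,\infty}}\lesssim\xi^2.
$$
For the $H(\mathrm{div})$ problem, take $u=\nabla v$, so that $f=\nabla Lv$. For the $H(\mathrm{curl})$ problem, take $u=\operatorname{curl}(ve')$ with a unit vector $e'\perp e$, so that $f=\operatorname{curl}((Lv)e')$.

Lowest-order conforming test functions have piecewise constant divergence or curl, respectively. Since $Lv\perp\mathcal P_0(\mathcal T_h)$, they annihilate $f$. Finally, $|u|\ge|e\cdot\nabla v|$ and $\|u\|_{W^{1,\infty}}+\|\mathcal Ju\|_{W^{1,\infty}}\lesssim\xi^2$. ∎

## 9. Scope

Theorem 1 does not cover nonconvex domains or facets on which the type of the flow changes. The test functions require the local flow of $\beta$. The weight $G$ is elementary unless two inflow facets meet non-orthogonally, in which case it is defined by the single auxiliary problem (4.4). Integrals are taken to be exact, and we have not studied quadrature, conditioning or the practical size of $\theta$.

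Theorem 2 is a worst-case statement over Sobolev classes. It is consistent with the order $k+1$ often observed for a fixed smooth solution.
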